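\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact decay rate of the survival probability in high-index stadium-shaped dielectric cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the survival probability time distribution (SPTD) of rays in a stadium-shaped dielectric cavity of large refractive index $n$. For TM and TE waves we prove that $\ln P_{sv}(t)=-[\kappa+o(1)]\,t/n^2$, uniformly from times of order $n^2$ to infinity, and we find $\kappa$ exactly. It lies strictly between the predictions of the partial ergodicity model and of the ergodic (Sabine) formula. The contribution of the straight sides is given by a linear integral equation, and for long stadia by an explicit integral. The same equation gives the angular pattern of their emission. We also show that the SPTD lies between two decaying exponentials for every $n>1$.
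\end{abstract}
\maketitle

\section{Introduction}

The lifetimes and emission directions of modes in dielectric microcavities are largely governed by the rays inside them \cite{Noc97}. In a chaotic cavity the surviving intensity is observed to settle into a steady probability distribution (SPD) \cite{Lee04}, which is a conditionally invariant measure of the open dynamics \cite{Alt09}. Its decay rate is the basic classical quantity with which resonance widths are compared.

For open systems with a small hole, this rate is estimated from the uniform distribution of the closed system \cite{Bau90}. For uniformly hyperbolic maps the estimate is corrected by orbits that return quickly to the hole \cite{Kel09}. In the stadium, visits to a generic small hole are asymptotically Poissonian \cite{Bun21}, but bouncing ball orbits give the survival probability time distribution (SPTD) a $1/t$ tail \cite{Det09}.

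A dielectric boundary leaks everywhere near normal incidence, so its opening contains the bouncing ball orbits. Ryu, Lee, Kim and Park \cite{Ryu06} found numerically that the SPTD of the stadium then decays exponentially, with a rate $\gamma\propto n^{-2}$. They proposed a coefficient by assuming that the SPD vanishes in the openings on the straight sides and is uniform elsewhere. Later work expects instead that the closed system estimate becomes exact as $n\to\infty$ \cite{Alt09}. The theory now includes true collision times \cite{Alt13}, and rates at particular $n$ have been computed numerically \cite{Wie08}. We know of no derivation of the limit of $n^2\gamma$, and of no proof of the exponential decay.

In this paper we supply both, and find that neither proposed coefficient is exact. The mechanism is the multiplicative random walk of the angle of nearly vertical rays, which is known for the closed stadium \cite{Arm02,Bal06}. Fresnel losses turn it into a walk with killing, and the rate is its escape flux, in the spirit of the short return correction of Ref.~\cite{Kel09}. Our proofs rest on published hyperbolicity properties of the closed stadium, stated below as (H1), (H2) and (T1)--(T3). No simulations are used.

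Section II states the results. Section III treats nearly vertical rays, and Sec.~IV computes the mean loss. The SPTD is derived in Sec.~V and the emission pattern in Sec.~VI. Section VII is a summary. Estimates of the Fresnel coefficients and of the limiting constant are given in the Appendix.

\section{Stadium-shaped dielectric cavity - small opening limit}

The cavity has two semicircular caps of radius $R$, joined by horizontal segments of length $l>0$. Its area is $A=\pi R^2+2Rl$ and its perimeter is $L=2\pi R+2l$. Time is measured by path length. A collision with incident angle $\theta$ multiplies the intensity by $\cR=1-T$, where
\begin{equation}
T=\frac{4\beta}{(1+\beta)^2},\quad
\beta=n^{2\nu-2}\frac{\sqrt{(n^{-2}-\sin^2\theta)_+}}{\cos\theta}.
\label{fres}
\end{equation}
Here $\nu=1$ for TM and $\nu=2$ for TE waves, and $z_+=\max(z,0)$. Let $I_t$ be the product of the factors $\cR$ met during $(0,t]$. The SPTD $P_{sv}(t)$ is the average of $I_t$ over rays started uniformly in the boundary coordinates $(s,p)$, $p=\sin\theta$.

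Put $g(u)=(1-u^2)^{1/2}$ for TM and $g(u)=(1-u^2)^{-1/2}$ for TE waves, and define
\begin{equation}
w(u)=\begin{cases}\exp\bigl[-2l\,g(u)/(Ru)\bigr],&0<u<1,\\ 1,&u\ge1.\end{cases}
\label{w}
\end{equation}
Let $Z_1,Z_2,\dots$ be independent and uniform on $(1/3,3)$, and set
\begin{equation}
h_k(u)=\Av{\prod_{j=1}^k w(uZ_1\cdots Z_j)},\qquad h=\lim_{k\to\infty}h_k .
\end{equation}
As shown in the Appendix, $h$ is the unique bounded solution of
\begin{equation}
h(u)=\frac{3}{8u}\int_{u/3}^{3u}w(v)h(v)\,dv,\qquad h(\infty)=1 .
\label{h}
\end{equation}
Finally let
\begin{equation}
J=\int_0^1u\,[1-w(u)]\,h(u)\,du .
\label{J}
\end{equation}
This number depends only on $l/R$ and the polarization.

Our main result is that, for every stadium, both polarizations and every $t_0>0$,
\begin{equation}
\lim_{n\to\infty}\ \sup_{t\ge t_0n^2}\Bigl|\frac{n^2}{t}\ln P_{sv}(t)+\kappa\Bigr|=0,
\label{main}
\end{equation}
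where
\begin{equation}
\kappa=\frac{R}{A}\Bigl(2\pi\nu+\frac{4}{\pi}J\Bigr).
\label{kappa}
\end{equation}
In particular $P_{sv}(n^2t)\to e^{-\kappa t}$. Since Eq.~(\ref{main}) is uniform in $t$, it also holds when $t\to\infty$ is taken first: the upper and lower limits of $-t^{-1}\ln P_{sv}(t)$ are both $[\kappa+o(1)]n^{-2}$.

The Appendix shows that $J$ is nondecreasing in $l/R$, that $J\sim\pi\nu l/2R$ as $l/R\to0$, and that
\begin{equation}
0<J<\frac{\pi\nu l}{2R},\qquad J\le J_\infty<0.253 .
\label{Jb}
\end{equation}
Here $J_\infty$ is the limit of $J$ as $l/R\to\infty$. It is the same for both polarizations:
\begin{equation}
J_\infty=\frac12\exp\Bigl[\frac1\pi\int_{-\infty}^{\infty}
\ln\Bigl(1-\frac{3\sin(z\ln3)}{4z}\Bigr)\frac{dz}{1+z^2}\Bigr].
\label{Jinf}
\end{equation}

The coefficient proposed in Ref.~\cite{Ryu06} is $\kappa_{0}=2\nu\pi^2R/(\sqrt A\,L)$. The ergodic formula, with mean free path $\pi A/L$, gives $\nu L/A$. Equation (\ref{Jb}) and the isoperimetric inequality yield
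\begin{equation}
\kappa_0\le\frac{\sqrt\pi}{2}\,\frac{2\pi\nu R}{A}<\frac{2\pi\nu R}{A}<\kappa<\frac{\nu L}{A}.
\end{equation}
The value $2\pi\nu R/A$ is what partial ergodicity gives when the time unit $\sqrt A$ of Ref.~\cite{Ryu06} is replaced by the mean free path. That model thus describes the caps correctly, but misses a term of the same order $n^{-2}$ from the straight sides.

For TM waves and $(R,l)=(1,1)$ our bounds give $1.22<\kappa<1.29$, while $\kappa_0\approx1.05$ and $\nu L/A\approx1.61$. For $(1,2)$ they give $0.87<\kappa<0.93$, against $0.72$ and $1.44$. For long stadia $\kappa\propto l^{-1}$, whereas $\kappa_0\propto l^{-3/2}$ and the ergodic value tends to a constant.

From now on $R=1$ and $n$ is large. The constants $C,c>0$ and $\zeta\in(0,1)$ depend only on $l$ and $\nu$.

\section{Nearly vertical rays - multiplicative random walk}

We divide a trajectory into \emph{passages}. A passage starts when the ray enters a cap through its diameter. It contains $m\ge1$ collisions on that cap, all with the same incident angle $|\varphi|$, followed by $N\ge0$ collisions on the straight sides. It ends when the ray enters the other cap.

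Let $X$ be the set of entrances and $F:X\to X$ the passage map. Identifying an entrance with the collision that follows it, $F$ is the induced map of Refs.~\cite{Mar04,Che05,Bal06}. An entrance $x$ has an angle $\theta\in(0,\pi/2)$ with the vertical and a height $y\in(-1,1)$, measured in the direction of vertical motion. On each of the four symmetric copies of this rectangle, the invariant probability is
\begin{equation}
d\mu=\tfrac18\sin\theta\,d\theta\,dy=\tfrac18\,ds\,dp .
\end{equation}
The phase volume of the flow is $2\pi A$, so the duration $r$ of a passage has mean $\pi A/4$.

With $\theta_1=\theta(Fx)$, elementary geometry gives
\begin{gather}
\bigl|N-\tfrac l2\cot\theta_1\bigr|\le1,\qquad 0\le r-\frac{l}{\sin\theta_1}\le\pi+4,\nonumber\\
(m-1)(\pi-2|\varphi|)\le\pi .
\label{geom}
\end{gather}
Hence $r\le C(m+N)$ and $m+N\in L^{7/4}(\mu)$. A passage multiplies the intensity by $ab$, where
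\begin{equation}
a(x)=\cR(\varphi)^m,\qquad b(x)=\cR(\theta_1)^N .
\end{equation}
We write $u(x)=n\sin\theta_1$. The factor $b$ differs from $1$ only if $Fx$ belongs to the set $H=\{\sin\theta<1/n\}$. By Eqs.~(\ref{geom}) and (\ref{Tlim}), $b-w(u)\to0$ uniformly for $u$ in compact subsets of $(0,\infty)\setminus\{1\}$.

For $\theta<\pi/6$ the map $F$ can be written exactly. Conservation of angular momentum in the cap gives $\sin\varphi=y\sin\theta$. The first collision is at arc distance $\theta-\varphi$ from a junction of cap and side. The next intersection with the full circle is at $\pi+\theta-3\varphi$, so $m=1$ for $\varphi<\theta/3$ and $m=2$ for $\varphi>\theta/3$. Each collision turns the velocity by $\pi-2\varphi$. Therefore
\begin{align}
\theta_1&=\max(\theta-2\varphi,\ 4\varphi-\theta)\in[\theta/3,3\theta],\nonumber\\
y_1&\equiv\pm\frac{\sin\varphi}{\sin\theta_1}+l\cot\theta_1\pmod 2,
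\label{map}
\end{align}
with the upper sign for $m=1$. In particular $\theta_1/\theta=Z(y)+O(\theta^2)$, where $Z(y)=\max(1-2y,4y-1)$. If $y$ is uniform on $(-1,1)$, then $Z(y)$ has the constant density $\frac12(\frac12+\frac14)=\frac38$ on $(1/3,3)$.

Call a curve $\theta=\theta(y)$ with small $\theta$ \emph{regular} if $|d\theta/dy|\le2\theta^2/l$, and \emph{full} if it is defined for all $y\in(-1,1)$. Along a regular curve $\theta$ is constant up to a factor $1+O(\theta)$, and $d\varphi/dy=\theta[1+O(\theta)]$. On the two branches of Eq.~(\ref{map}),
\begin{align}
d\theta_1/dy&=-2\theta[1+O(\theta)]\ \text{ or }\ 4\theta[1+O(\theta)],\nonumber\\
dy_1/dy&=-l\theta_1^{-2}(d\theta_1/dy)[1+O(\theta)].
\label{der}
\end{align}
So $y$ is expanded by a factor of order $1/\theta$. The image of a regular curve consists of regular curves, all but at most four of which are full. Each of them comes from a $y$-interval of length $O(\theta)$, on which $dy_1/dy$ is constant up to a factor $1+O(\theta)$.

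Take $y$ uniform on a full regular curve. Outside a set of probability $O(\theta)$, it falls in one of the intervals with a full image. Knowing this interval fixes $y$ up to $O(\theta)$ and leaves $y_1$ uniform up to relative error $O(\theta)$. By induction, $(y,y_1,\dots,y_{k-1})$ converge in law to independent uniform variables as $\theta\to0$. The first $k$ ratios of successive angles therefore converge to $Z_1,\dots,Z_k$.

We apply this to the lines $\theta=\text{const}$ in $H$, where the measure of $du$ is $[1+o(1)]n^{-2}u\,du$. For fixed $k$ and bounded continuous $f$, dominated convergence gives
\begin{multline}
n^2\int f(u)(1-b)\prod_{j=1}^k b\circ F^{\pm j}\,d\mu\\
\longrightarrow\int_0^1f(u)\,u\,(1-w)\,h_k\,du .
\label{walk}
\end{multline}
The lower sign follows from the upper one by time reversal, which preserves the flux and the values of $\theta_1$ and $N$ in each crossing of the straight part.

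We must also control later returns to $H$, which may come from far outside the nearly vertical region. Write $|\Gamma|=\int_\Gamma\cos\varphi\,ds$ for the $p$-length of a curve. We use two known properties of $F$ \cite{Bun79,Che99,Mar04,Che05,Che06}.

(H1) Almost every $x$ lies on a maximal unstable manifold $\Gamma(x)$, which is a graph over the arc length of a cap. Its image under $F$ consists of pieces of unstable manifolds. It represents a wave front that focuses within distance $1$ after leaving a cap collision and diverges afterwards. The conditional measure of $\mu$ on it is uniformly comparable to normalized $p$-length.

(H2) (Growth lemma.) Let $\Gamma$ be a piece of an unstable manifold. The points of $\Gamma$ whose $F^j$-image is within $p$-distance $\epsilon$ of an end of its smooth component of $F^j\Gamma$ have total $p$-length at most $C\epsilon(\zeta^j+|\Gamma|)$.

We claim that
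\begin{equation}
\mu(H\cap F^{-j}H)\le C(\zeta^jn^{-2}+n^{-3}),\qquad j\ge3 .
\label{ret}
\end{equation}
First, (H1), (H2) and the invariance of $\mu$ give
\[
\mu(|\Gamma(x)|<\epsilon)\le\int\min\bigl\{1,C\epsilon(\zeta^j/|\Gamma(x)|+1)\bigr\}\,d\mu .
\]
Letting $j\to\infty$, the left side is at most $C\epsilon$. At a cost $Cn^{-3}$ we may thus discard all manifolds with $|\Gamma|<n^{-3}$.

Let $\Gamma$ be a remaining manifold that meets $H$. By (H1), its front enters the cap at distance at least $l/\sin\theta-1$ from its focus, so
\[
|d\theta/dy|\le\frac{\sin\theta}{l/\sin\theta-1}.
\]
Hence $\Gamma$ is regular, $\theta\le2/n$ on it, and its $p$-length element is comparable to $\theta\,dy$. Iterate Eq.~(\ref{der}) three times. The points that lie on a full curve at none of the times $1,2,3$ form at most $4^3$ intervals of $y$-length $O(\theta^3)$. Their conditional probability is $O(\theta^4/|\Gamma|)=O(1/n)$.

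The other points are carried, with bounded distortion, onto full curves. These are pieces of unstable manifolds of $p$-length at least $c\theta$. A point of $H$ is within $C/n$ of a junction, and hence within $C/n$ of an end of any unstable piece through it. By (H2), the conditional probability on $\Gamma$ of $F^jx\in H$ is therefore at most $C[\zeta^j/(n\theta)+1/n]$. Integration against $\sin\theta\,d\theta$ over $\theta\le2/n$ proves Eq.~(\ref{ret}).

\section{Degree of openness - loss per return}

The map $F$ has a Young tower with exponential tails \cite{You98,Che99,Mar04,Che05}; see Sec.~2 of Ref.~\cite{Bal06} for a summary. Successive returns to its base define a stationary sequence $\xi=(\xi_j)_{j\in\mathbb Z}$ of symbols from a countable alphabet. This sequence determines an orbit $x_i=F^ix_0$ and a return time $\sigma=\sigma(\xi_0)\ge1$, and shifting $\xi$ replaces $x_0$ by $x_\sigma$. We call the passages $x_0,\dots,x_{\sigma-1}$ a \emph{block}, and write $\av{\cdot}$ for the average over $\xi$. The properties we need are the following.

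(T1) ${\rm Prob}(\sigma>j)\le C\zeta^j$, and $\av{\sum_{i=0}^{\sigma-1}f(x_i)}=\av\sigma\int f\,d\mu$ for integrable $f$.

(T2) The numbers $m(x_i)$ and $N(x_i)$, $0\le i<\sigma$, depend only on $\xi_0$. If two sequences agree for $|j|\le K$, their points $x_i$, $0\le i\le\sigma$, are within $C\zeta^K$ in the coordinates $(s,\varphi)$.

(T3) If $f\ge0$ depends on $(\xi_j)_{j\le0}$ and $f'\ge0$ on $(\xi_j)_{j\ge d}$, with $d\ge1$, then
\[
|\av{ff'}-\av f\av{f'}|\le C\zeta^d\av f\av{f'} .
\]
This is the $\psi$-mixing of the full-branch Gibbs--Markov base map \cite{Aar01}.

Let $W$ be the intensity factor of a block, $\Phi$ its duration, and $\Psi$ its number of collisions. For such block quantities, a subscript $j$ means evaluation on the $j$th block. We have $\av\Phi=\av\sigma\pi A/4$ and $\Phi\le C\Psi$. The number $\Psi$ depends only on $\xi_0$. It belongs to $L^{3/2}$, by (T1), H\"older's inequality and $m+N\in L^{7/4}(\mu)$. We fix $K=O(\ln n)$ with $\zeta^K\le n^{-10}$.

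Consider first the cap loss $\alpha=\sum_{i<\sigma}[1-a(x_i)]$. Wherever $T(\varphi)>0$ we have $m\le2$, so $mT-T^2\le1-a\le mT$. Summing over all cap collisions,
\[
\int mT\,d\mu=\frac{2\pi}{8}\int_{-1}^1T\,dp ,
\]
and likewise for $T^2$. Equation (\ref{Tint}) then gives
\begin{align}
\av\alpha&=[1+o(1)]\av\sigma\frac{\pi^2\nu}{2n^2},\label{al}\\
\av{\alpha^2}&\le K\av\sigma\!\int(1-a)^2d\mu+\av{\sigma^2\mathbf 1_{\sigma>K}}\nonumber\\
&=O(n^{-3}\ln^2n).\label{al2}
\end{align}

For the straight sides, let $\chi$ be the indicator that $N(x_i)\ge ln/4$ for some passage of the block. It depends only on $\xi_0$ and satisfies $\av\chi=O(n^{-2})$. It equals $1$ whenever some $b(x_i)<1$ in the block. For continuous $f$ with $0\le f\le1$, put
\begin{equation}
e^f=\sum_{i=0}^{\sigma-1}f(u(x_i))[1-b(x_i)]\prod_{j=0}^{i-1}b(x_j).
\end{equation}
For $f=1$ the sum telescopes to $e^1=1-\prod_{i<\sigma}b(x_i)\le\chi$.

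Fix $k\ge2$ and replace the product in the $i$th term by $\prod_{j=i-k}^{i-1}b(x_j)$. By (T1), the mean becomes $\av\sigma$ times the integral in Eq.~(\ref{walk}). The $i$th term changes, by at most $1$, only if $b(x_i)<1$ and $b(x_j)<1$ for some $j$ in one of two ranges.

The first range is $0\le j<i-k$. By Eq.~(\ref{ret}), the mean number of such $i$ is at most
\begin{multline*}
\av{\sigma\mathbf 1_{\sigma>K}}+\av\sigma\sum_{d=k+1}^K\mu(H\cap F^{-d}H)\\
\le C\zeta^kn^{-2}+o(n^{-2}).
\end{multline*}
The second range is $i-k\le j<0$. Then $i<k$, and $\chi_0\chi_{-d}=1$ for some $1\le d\le k$. By (T3) the mean number of such $i$ is $O(k^2n^{-4})$. Taking $n\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}
n^2\av{e^f}\longrightarrow\av\sigma\int_0^1f(u)\,u\,(1-w)\,h\,du .
\label{ef}
\end{equation}

The two losses add to leading order, because
\[
0\le\alpha+e^1-(1-W)\le\tfrac12\alpha^2+\alpha\chi .
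\]
The right side has mean $O(n^{-5/2}\ln n)$ by Eq.~(\ref{al2}) and the Cauchy--Schwarz inequality. The mean loss per block is therefore
\begin{align}
q=\av{1-W}&=[1+o(1)]\frac{\av\sigma}{n^2}\Bigl(\frac{\pi^2\nu}{2}+J\Bigr)\nonumber\\
&=[1+o(1)]\frac{\kappa\av\Phi}{n^2}.
\label{q}
\end{align}
We also have $1-W\le\alpha+\chi$. Applying (T3) to $\chi_0\chi_d$ and the Cauchy--Schwarz inequality to the other products gives, uniformly in $d\ge1$,
\begin{equation}
\av{(1-W_0)(1-W_d)}=O(n^{-5/2}\ln n).
\label{pair}
\end{equation}

\section{Survival probability - long time behavior}

Since $P_{sv}(t)$ becomes exponentially small, we need estimates with relative errors. We first obtain them for a fixed number of blocks, and then convert to real time.

For a block quantity, a superscript $\pm$ denotes its supremum or infimum over all sequences with the same symbols $\xi_{-K},\dots,\xi_K$. The incident angles in a block are Lipschitz functions of the points $x_0,\dots,x_\sigma$. Hence (T2) and Eq.~(\ref{hold}) give
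\begin{equation}
W^+-W^-\le Cn^2\zeta^{K/2}\Psi\le Cn^{-3}\Psi .
\label{sand}
\end{equation}
Let $U$ be either $W^+$ or $W^-$, and put $V=1-U$, $v=\av V$ and $D=3K$. Equations (\ref{q})--(\ref{sand}) imply
\begin{equation}
v=[1+o(1)]q,\qquad\sum_{d=1}^{D}\av{V_0V_d}=o(v).
\label{small}
\end{equation}
By (T3), averages factorize up to $1+o(1)$ across a gap of $D$ in the block index.

Let $Q_M=\av{U_1\cdots U_M}$, with $Q_M=1$ for $M\le0$. We use an induction of the kind that proves the Lov\'asz local lemma \cite{Erd75}. For $M\ge1$, dropping the last factors gives
\begin{equation}
Q_{M-1}-Q_M=\Av{V_M\prod_{j=1}^{M-1}U_j}\le[1+o(1)]\,vQ_{M-D}.
\label{up}
\end{equation}
Suppose $Q_j\ge(1-2v)Q_{j-1}$ for all $j<M$. Since $Dv\to0$, both $Q_{M-D}$ and $Q_{M-2D}$ are $[1+o(1)]Q_{M-1}$, uniformly in $M$. Equation (\ref{up}) then extends the hypothesis to $j=M$, so it holds for all $j$.

For the opposite bound, use $\prod U_j\ge1-\sum V_j$ on the indices $M-D<j<M$. In the subtracted terms keep only the remaining factors with $j\le M-2D$. This gives
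\begin{multline*}
Q_{M-1}-Q_M\ge[1-o(1)]\,vQ_{M-D}\\
-[1+o(1)]\,Q_{M-2D}\sum_{d=1}^{D}\av{V_0V_d}.
\end{multline*}
With Eq.~(\ref{small}) we conclude that $Q_M/Q_{M-1}=1-[1+o(1)]q$, and so
\begin{equation}
Q_M=e^{-[1+o(1)]qM}\quad\text{uniformly in }M\ge1 .
\label{Q}
\end{equation}

By (T1), the initial ensemble is obtained by choosing $\xi$ with weight $\Psi_0/\av\Psi$ and starting at a uniformly chosen collision of block $0$. This weight is harmless. With $U=W^+$ and $M\ge2D$,
\begin{equation}
\Av{\Psi_0\prod_{j=1}^MW_j}\le[1+o(1)]\av\Psi Q_{M-D+1}.
\label{wup}
\end{equation}
With $U=W^-$, the subtraction used above gives
\begin{multline}
\Av{\Psi_0\prod_{j=0}^MW_j}\ge[1-o(1)]\av\Psi Q_{M-D+1}\\
-CDv^{1/3}Q_{M-2D+1},
\label{wlow}
\end{multline}
since $\av{\Psi_0V_j}\le\|\Psi\|_{3/2}\,v^{1/3}$. The last term is relatively small because $Dv^{1/3}\to0$.

We now pass to real time. Let $M_t$ be the index of the block occupied at time $t$, so that
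\begin{equation}
\prod_{j=0}^{M_t}W_j\le I_t\le\prod_{j=1}^{M_t-1}W_j .
\label{It}
\end{equation}
Block durations have heavy tails, but very long passages are strongly absorbed. Choose a large constant $\Lambda$. By Eq.~(\ref{geom}), a passage with $r>\Lambda n$ has $\theta_1<1/(2n)$. It then hits the sides at intervals shorter than $3$, each time with $\cR\le e^{-1/n}$. Any part of it with duration $r'$ and intensity factor $b'$ obeys $r'\le\Lambda n+3n\ln(1/b')$. Putting $\hat\Phi=\sum_{i<\sigma}\min(r(x_i),\Lambda n)$, we find
\[
t\le\sum_{j=0}^{M_t}\hat\Phi_j+3n\ln(1/I_t).
\]
Set $\lambda=n^{-3/2}$. Since $3n\lambda\le1$ and $I_t\le1$,
\begin{equation}
I_t\le I_t^{3n\lambda}\le\exp\Bigl[-\lambda\Bigl(t-\sum_{j=0}^{M_t}\hat\Phi_j\Bigr)\Bigr].
\label{abs}
\end{equation}

For each $\delta>0$, all large $n$ and all $M\ge1$, we claim that
\begin{align}
\Av{e^{3\lambda(\hat\Phi_1+\dots+\hat\Phi_M)}}&\le e^{3\lambda(1+\delta)M\av\Phi},\nonumber\\
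\Av{e^{-3\lambda(\Phi_1+\dots+\Phi_M)}}&\le e^{-3\lambda(1-\delta)M\av\Phi}.
\label{mgf}
\end{align}
To prove this, form $\Phi^\pm$ with a window $K_0$ independent of $n$. The function $r$ is continuous almost everywhere and $\Phi^\pm\le C\Psi$, so (T2) gives $\av{\Phi^\pm}\to\av\Phi$ as $K_0\to\infty$. Given $\delta'>0$, fix $K_0$ so that the relative error is below $\delta'$. Then fix $d>2K_0$ so that the error in (T3) across a gap $d-2K_0$ is below $\delta'$.

Bound $\hat\Phi$ by $G=\min(\Phi^+,\Lambda n\sigma)$, and apply H\"older's inequality to the $d$ residue classes of $j$ modulo $d$. Within one class, (T3) shows that each new factor multiplies the average by at most $1+(1+\delta')\av{e^{3d\lambda G}-1}$. By (T1) and dominated convergence,
\[
\av{e^{3d\lambda G}-1}\le3d\lambda\av{\Phi^+e^{3d\Lambda\sigma/\sqrt n}}
=3d\lambda[\av{\Phi^+}+o(1)].
\]
For small $\delta'$ this proves the first line of Eq.~(\ref{mgf}). For the second line, each new factor multiplies the average by at most $1-(1-\delta')\av{1-e^{-3d\lambda\Phi^-}}$, and the last average equals $3d\lambda[\av{\Phi^-}+o(1)]$.

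Fix $0<\epsilon<1/2$ and take $\delta=\epsilon/4$. Let $M_+$ be $(1+\epsilon)t/\av\Phi$ rounded up, and $M_-$ be $(1-\epsilon)t/\av\Phi$ rounded down. If $M_t>M_+$, then $\Phi_1+\dots+\Phi_{M_+}<t$. We remove the weight $\Psi_0$ by H\"older's inequality with exponents $3/2$ and $3$. The second line of Eq.~(\ref{mgf}) and Markov's inequality then bound the probability of $M_t>M_+$ by $Ce^{-\epsilon\lambda t/2}$. Equation (\ref{abs}) and the first line of Eq.~(\ref{mgf}) give the same bound for the contribution of $M_t\le M_-$ to $P_{sv}(t)$.

Combining these bounds with Eqs.~(\ref{q}) and (\ref{Q})--(\ref{It}), we obtain, uniformly for $t\ge t_0n^2$,
\begin{align}
P_{sv}(t)&\le e^{-[1-\epsilon-o(1)]\kappa t/n^2}+Ce^{-\epsilon t/(2n^{3/2})},\nonumber\\
P_{sv}(t)&\ge e^{-[1+\epsilon+o(1)]\kappa t/n^2}-Ce^{-\epsilon t/(2n^{3/2})}.
\end{align}
In this range the last terms are uniformly negligible relative to the first. As $\epsilon$ is arbitrary, Eq.~(\ref{main}) is proved.

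Exponential decay at every fixed $n>1$ follows. The Appendix shows that $\cR_{TE}\le\cR_{TM}$ and that $\cR_{TM}$ is nondecreasing in $n$. Both SPTDs are therefore bounded above by the TM one at a larger index, to which Eq.~(\ref{main}) applies.

For a lower bound, start the rays uniformly in the phase volume of the flow. Jensen's inequality bounds their survival probability below by
\[
\exp\Bigl[-\frac{tL}{2\pi A}\int_{-1}^1|\ln\cR|\,dp\Bigr].
\]
The integral is finite, since the Brewster zero gives only a logarithmic singularity. This survival probability is at most $CP_{sv}(t)$ because free paths are bounded. Thus $P_{sv}$ lies between two decaying exponentials for every $n>1$.

\section{Straight sides - emission pattern}

The function $h$ also determines the emission. A ray transmitted through a straight side leaves at an angle $\theta_t$ from the normal, with $\sin\theta_t=u$. Let $\eta_n(du)$ be the fraction of the initial energy that is eventually emitted through the straight sides with $\sin\theta_t\in du$. We show that, weakly as $n\to\infty$,
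\begin{equation}
\eta_n(du)\longrightarrow\frac{u\,[1-w(u)]\,h(u)}{\pi^2\nu/2+J}\,du .
\label{far}
\end{equation}

Let $f$ be Lipschitz with $0\le f\le1$. A block entered with unit intensity emits at most $e^f$ through the sides, when the emission is weighted by $f$. It emits at most $\alpha$ through the caps. The estimate (\ref{sand}) holds for these two quantities as well.

The blocks with index below $2D$ emit $O(Dq^{1/3})=o(1)$ in total. For $M\ge2D$, retain only the factors $U_j=W_j^+$ with $D\le j\le M-D$. By (T3), the mean weighted emission of block $M$ is at most $[1+o(1)]Q_{M-2D+1}\av{e^f}+Cn^{-3}Q_{M-2D+1}$. Summing over $M$ with Eq.~(\ref{Q}) gives
\[
\int f\,d\eta_n\le\av{e^f}/q+o(1).
\]
The same bound holds for $1-f$, and the caps emit at most $\av\alpha/q+o(1)$. By Eqs.~(\ref{al}), (\ref{ef}) and (\ref{q}), the limits of these three bounds add up to $1$. All the energy is eventually emitted, so each bound is attained in the limit. This proves Eq.~(\ref{far}).

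The straight sides thus emit the fraction $J/(\pi^2\nu/2+J)$ of the energy. It is positive, whereas partial ergodicity predicts zero. It is below $5\%$ for TM and $2.5\%$ for TE waves however long the stadium is, whereas the ergodic prediction $2l/L$ tends to one.

\section{Summary}

We have derived the small opening limit of the SPTD in the stadium-shaped dielectric cavity. The decay rate is $\kappa n^{-2}$ to leading order, with $\kappa$ given by Eq.~(\ref{kappa}), for both polarizations and at all times from order $n^2$ onward. The caps leak as in the closed system estimate. The straight sides leak through a killed multiplicative random walk, which determines both their share of the rate and their emission pattern. We have not estimated the corrections at finite $n$, nor shown that the upper and lower decay exponents coincide exactly at a fixed $n$.

\section*{Appendix}

We first collect the properties of Eq.~(\ref{fres}). Put $u=n\sin\theta<1$. Then $\beta=\sqrt{1-u^2}/(n\cos\theta)$ for TM waves, and $\beta=n\sqrt{1-u^2}/\cos\theta$ for TE waves. Since $T\le4\min(\beta,1/\beta)$, we have
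\begin{equation}
nT\to4g(u),\qquad T\le\min\Bigl\{1,\frac{C}{n\sqrt{1-u^2}}\Bigr\},
\label{Tlim}
\end{equation}
with uniform convergence on compact subsets of $[0,1)$. In particular $\cR\le e^{-1/n}$ for $\theta\le1/(2n)$ and large $n$. Using $\int_0^1g\,du=\pi\nu/4$ and dominated convergence,
\begin{equation}
\int_{-1}^1T\,dp\sim\frac{2\pi\nu}{n^2},\qquad\int_{-1}^1T^2dp=O\Bigl(\frac{\ln n}{n^3}\Bigr).
\label{Tint}
\end{equation}
The first formula is the degree of openness of Ref.~\cite{Ryu06}, where its TE case was obtained numerically.

For $n\ge2$, $\beta_{TM}^2$ is uniformly Lipschitz in $\theta$. Also $\beta_{TE}=n^2\beta_{TM}$, and $T$ is Lipschitz in $\beta$. Hence
\begin{equation}
|\cR(\theta)-\cR(\theta')|\le Cn^2|\theta-\theta'|^{1/2}.
\label{hold}
\end{equation}
For every $n>1$, $\beta_{TM}$ is nonincreasing in $n$, and $\beta_{TM}\le\beta_{TE}\le1/\beta_{TM}$. The function $T(\beta)=T(1/\beta)$ increases on $[0,1]$. This gives the two comparisons used in Sec.~V.

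We turn to $h$ and $J$. Put $u_j=uZ_1\cdots Z_j$, with $u_0=u$. Direct integration gives
\[
\av{Z^{-1}}=\rho=\tfrac34\ln3<1,\qquad\av{Z^{-2}}=1 .
\]
Therefore $u_j\to\infty$ almost surely, and ${\rm Prob}(u_j<1)\le\rho^j/u$. Only finitely many factors $w(u_j)$ differ from $1$, and they are positive, so $h>0$ and $J>0$. The same estimate gives $h(\infty)=1$. Conditioning on $Z_1$ yields Eq.~(\ref{h}). Iterating that equation $k$ times and letting $k\to\infty$ shows uniqueness. The approximations $J_k=\int_0^1u(1-w)h_k\,du$ satisfy
\[
0\le J_k-J\le\frac{\rho^{k+1}}{1-\rho}.
\]

From $u(1-w)<2lg$ and $h\le1$ we get $J<\pi\nu l/2$. As $l\to0$ we have $h\to1$, and dominated convergence gives $J\sim\pi\nu l/2$. Since $\av{Z^{-2}}=1$, the measure $u\,du$ is invariant under the walk. Telescoping therefore gives
\[
\sum_{i=0}^{k-1}J_i=\int_0^\infty u\,\Av{1-\prod_{j=0}^{k-1}w(u_j)}\,du .
\]
Dividing by $k$ and letting $k\to\infty$ shows that $J$ cannot decrease when $w$ decreases. As $l\to\infty$, $w$ decreases to $\mathbf 1_{u\ge1}$. With $S_k=\ln(Z_1\cdots Z_k)$ and $S=\inf_{k\ge1}S_k$, the limit of $J$ is
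\[
J_\infty=\int_0^1u\,{\rm Prob}(ue^{S}\ge1)\,du=\tfrac12\av{(1-e^{-2S})_+}.
\]

Let $S'=\min(0,S)$. Then $S$ is distributed as $S_1$ plus an independent copy of $S'$. For $0<z<2$ we have $\av{Z^{-z}}<1$, so $\av{e^{-zS'}}$ is finite and
\[
\av{(1-e^{-zS})_+}=\av{e^{-zS'}-e^{-zS}}=(1-\av{Z^{-z}})\av{e^{-zS'}}.
\]
Spitzer's identity \cite{Spi56} reads
\[
\ln\av{e^{-zS'}}=\sum_{k\ge1}\frac1k\av{e^{-z\min(S_k,0)}-1}.
\]
Add $\ln(1-\av{Z^{-z}})=-\sum_kk^{-1}\av{e^{-zS_k}}$ and let $z\uparrow2$. This gives
\begin{equation}
\ln(2J_\infty)=-\sum_{k\ge1}\frac1k\av{e^{-2\max(S_k,0)}}.
\label{series}
\end{equation}

The density of $S_k$ is $\rho^ke^sf_k(s)$, where $f_k$ is the density of a sum of $k$ independent variables uniform on $(-\ln3,\ln3)$. The $k$th average in Eq.~(\ref{series}) is thus
\[
\rho^k\!\int f_k(s)e^{-|s|}ds=\frac1\pi\int_{-\infty}^\infty\Bigl(\frac{3\sin(z\ln3)}{4z}\Bigr)^k\frac{dz}{1+z^2}.
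\]
Summing over $k$ proves Eq.~(\ref{Jinf}). All these averages are positive, and the first two are $\frac12$ and $\frac9{16}\ln3-\frac14$. Hence
\[
J_\infty<\tfrac12\exp\bigl(-\tfrac38-\tfrac9{32}\ln3\bigr)<0.253 .
\]

\end{document}
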